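\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\vY}{\vec{Y}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\begin{document}
\title[Analyticity of Nekrasov Partition Functions: A Short Proof]
{A Short Proof of the Analyticity of Nekrasov Partition Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Felder and M\"uller-Lennert on the
convergence and analyticity of $K$-theoretic Nekrasov partition functions.
We evaluate Nekrasov's integral by shrinking all of its contours together,
so that no spurious pole is met. We bound it by completing a square and
applying the Cauchy identity. This gives the same lower bound on the radius
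of convergence, in a larger range of parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to prove by elementary means that the
five-dimensional Nekrasov partition function is analytic. For gauge group
$U(r)$, this function is a power series whose $n$-th coefficient is the
contribution of instanton number $n$ to a supersymmetric gauge theory on
$\mathbb R^4\times S^1$ \cite{Nek}. In geometric terms, the coefficient is an
equivariant Euler characteristic on the moduli space $M(r,n)$ of framed
torsion free sheaves on the projective plane \cite{NY2}. Localization turns it
into a sum over $r$-tuples of Young diagrams. When the equivariant parameters
$\epsilon_1,\epsilon_2$ are positive, the summands have small or vanishing
denominators, so convergence has to come from cancellations.

Felder and M\"uller-Lennert \cite{FML} proved that the series converges to an
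analytic function in an explicit domain if $\epsilon_1,\epsilon_2$ have
positive real part and are both real or complex conjugate. They deduced the
analyticity of the norm of Gaiotto states for the deformed Virasoro algebra.
Their main theorem is contained in Theorem~\ref{thm:main} below, which allows
the Coulomb parameters to vary in a wider strip.

We follow their plan, which is to write each coefficient as a contour integral
and then to estimate the integral. The integral itself is due to Nekrasov
\cite{Nek}, see also \cite{MNS}. We carry out both steps differently. In
\cite{FML} the variables are integrated out one after another. This produces
many poles that do not correspond to Young diagrams, and a long combinatorial
argument shows that their residues cancel. We keep all variables on a common
circle and let its radius decrease to zero. The poles that couple two variables
are then never crossed. Each pole that is crossed adds a box to a tuple of
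Young diagrams, and each tuple is produced exactly once. The estimate in
\cite{FML} rests on potential theory, an exact evaluation coming from
representation homology, and Hartogs' lemma. We replace these by one pointwise
inequality and the Cauchy identity for Schur polynomials.

Several ingredients are standard. The character formula of
Lemma~\ref{lem:char} is found in the proof of \cite[Theorem~2.11]{NY1}; we
include a proof of the usual kind. The description of poles by addable boxes
is familiar from Nekrasov's $Y$-observables \cite{NekBPS}, and residues are
computed box by box in \cite{Yan,FML,Nos}. Expanding unitary matrix integrals
in symmetric functions is a classical method, used for Toeplitz determinants in
\cite{BD} and for supersymmetric indices in \cite{Dol}. The positivity condition
\eqref{eq:pos} is the positivity of Fourier coefficients on which \cite{FML}
also relies. To our knowledge, the simultaneous shrinking of the contours and
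the pointwise bound have not been applied to this problem before. Other
convergence results concern the case $\epsilon_1+\epsilon_2=0$ \cite{BS} or the
four-dimensional theory \cite{ABT,LF1,LF2}. They estimate the summands one at a
time and do not imply the theorem of \cite{FML}.

In Section~\ref{sec:nek} we define the partition function, state and estimate
the integral representation, and deduce the main theorem.
Section~\ref{sec:gen} records a generalization and Section~\ref{sec:open} two
open problems. The integral representation is proved in the Appendix. No result
of \cite{FML} is used.

\section{Nekrasov Partition Functions}\label{sec:nek}

\subsection{Characters at Fixed Points}

Fix integers $r\ge1$ and $s\ge0$. We work with variables $q_1,q_2$,
$\vec u=(u_1,\dots,u_r)$ and $\vec p=(p_1,\dots,p_s)$, and put
\[
q=q_1q_2,\qquad P(z)=\prod_{m=1}^s(z-p_m).
\]
For a Laurent polynomial $f=\sum_\chi n_\chi\chi$ with integer coefficients
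and no constant term, where $\chi$ runs over monomials, set
\[
\EE[f]=\prod_\chi(1-\chi)^{-n_\chi}.
\]
Thus $\EE[f+g]=\EE[f]\,\EE[g]$.

A partition $Y$ is identified with its diagram
$\{(x,y):x\ge1,\ 1\le y\le Y(x)\}$, and $Y^T$ is its transpose. For any
$b=(x,y)$ with $x,y\ge1$, let $a_Y(b)=Y(x)-y$ and $l_Y(b)=Y^T(y)-x$. The torus
fixed points of $M(r,n)$ are labelled by tuples $\vY=(Y_1,\dots,Y_r)$ with
$|\vY|=n$ boxes in total. We identify the box $(x,y)$ of the $\alpha$-th
diagram with the monomial $v=u_\alpha q_1^{x-1}q_2^{y-1}$, and write $v\in\vY$
if $(x,y)\in Y_\alpha$. The character attached to the fixed point $\vY$ is
\begin{equation}\label{eq:T}
T_{\vY}=\sum_{\alpha,\beta=1}^r\frac{u_\alpha}{u_\beta}
\bigg(\sum_{b\in Y_\alpha}q_1^{-l_{Y_\beta}(b)}q_2^{a_{Y_\alpha}(b)+1}
+\sum_{b\in Y_\beta}q_1^{l_{Y_\alpha}(b)+1}q_2^{-a_{Y_\beta}(b)}\bigg).
\end{equation}
It has no constant term.

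\subsection{The Partition Function}

The coefficients of the partition function with $s$ matter fields are given by
the fixed point formula
\begin{equation}\label{eq:Zn}
Z_n=\sum_{|\vY|=n}Z_{\vY},\qquad
Z_{\vY}=\EE[T_{\vY}]\prod_{v\in\vY}P(v).
\end{equation}
We regard $Z_n$ as a rational function. It may be regular at points where
single summands are not. For $\lambda>0$ we substitute
\begin{equation}\label{eq:subst}
q_i=e^{-\lambda\epsilon_i},\qquad u_\alpha=e^{-\lambda a_\alpha},\qquad
p_m=e^{\lambda w_m}
\end{equation}
and define, with the normalization of \cite{FML},
\begin{equation}\label{eq:Z}
Z(\epsilon_1,\epsilon_2,\vec a;\vec w;\mathfrak q,\lambda)
=\sum_{n\ge0}\mathfrak z^nZ_n,\qquad
\mathfrak z=\mathfrak q\,\lambda^{2r-s}e^{-r\lambda(\epsilon_1+\epsilon_2)/2}.
\end{equation}

\subsection{The Integral and Its Estimate}

\subsubsection{Definition}

Let $0<|q_1|,|q_2|<1$ and put
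\[
\zeta(z)=\frac{(1-z)(1-qz)}{(1-q_1z)(1-q_2z)},\qquad
\kappa=\frac{1-q}{(1-q_1)(1-q_2)}.
\]
Let $C_\sigma$ be the positively oriented circle $|z|=\sigma$. For a rational
function $\psi$ without poles on $C_\sigma$, define $I_0(\psi;\sigma)=1$ and
\[
I_n(\psi;\sigma)=\frac{\kappa^n}{n!}\int_{C_\sigma^n}
\prod_{j\ne l}\zeta(z_j/z_l)\prod_{j=1}^n\psi(z_j)\frac{dz_j}{2\pi i z_j}.
\]
Nekrasov's integral is $I_n(\phi;\rho)$, where
\[
\phi(z)=P(z)\prod_{\alpha=1}^r\frac1{(1-u_\alpha/z)(1-qz/u_\alpha)}
\]
and the radius satisfies
\begin{equation}\label{eq:rho}
\max_\alpha|u_\alpha|<\rho<|q|^{-1}\min_\alpha|u_\alpha|.
\end{equation}

\subsubsection{Evaluation}

\begin{thm}\label{thm:int}
On the set where $0<|q_1|,|q_2|<1$ and \eqref{eq:rho} holds, the function
$Z_n$ is holomorphic and equals $I_n(\phi;\rho)$.
\end{thm}

The proof is given in Appendix~\ref{sec:app}.

\subsubsection{Estimate}

\begin{thm}\label{thm:est}
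Let $0<|q_1|,|q_2|<1$ and assume that
\begin{equation}\label{eq:pos}
\Re\big((1-q_1^k)(1-q_2^k)\big)>0\qquad\text{for all }k\ge1.
\end{equation}
Let $\rho$ satisfy \eqref{eq:rho} and differ from all $|p_m|$. Then
\[
|Z_n|\le BM^n,\qquad M=\prod_{m=1}^s\max\{\rho,|p_m|\},
\]
with a constant $B$ that is independent of $n$ and locally uniform in
$(\vec u,\vec p)$.
\end{thm}

\begin{proof}
Write $z_j=\rho\xi_j$ with $\xi_j=e^{i\theta_j}$, and put
\[
\pi_k=\sum_{j=1}^n\xi_j^k,\qquad
d\mu=\frac1{n!}\prod_{j<l}|\xi_j-\xi_l|^2\prod_{j=1}^n\frac{d\theta_j}{2\pi}.
\]
Expanding the logarithm gives, for $|t|<1$,
\begin{equation}\label{eq:exp}
\prod_{j,l=1}^n\frac1{1-t\xi_j/\xi_l}
=\exp\sum_{k\ge1}\frac{t^k}k|\pi_k|^2.
\end{equation}
We use this for $t=q_1,q_2,q$. The factors with $j=l$ are supplied by
$\kappa^n$, so Theorem~\ref{thm:int} reads
\[
Z_n=\int\exp\bigg(\sum_{k\ge1}\frac{q_1^k+q_2^k-q^k}k|\pi_k|^2\bigg)
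\prod_{j=1}^n\phi(\rho\xi_j)\,d\mu.
\]
For $|\xi|=1$ we have
$|\phi(\rho\xi)|=M\prod_\gamma|1-\gamma\xi|^{\pm1}$, where $\gamma$ runs over
$N=2r+s$ points of the open unit disk: the numbers $\bar u_\alpha/\rho$ and
$q\rho/u_\alpha$, and for each $m$ one of $\bar p_m/\rho$ and $\rho/p_m$.

Let $c_k=\Re(q_1^k+q_2^k-q^k)$. Then $c_k\le3\max_i|q_i|^k$, and
\eqref{eq:pos} says that $c_k<1$. Hence we can choose $t\in(0,1)$ so close to
$1$ that
\[
c_k\le t^{k+1}\quad\text{for all }k\ge1,\qquad
|\gamma|<t\quad\text{for all }\gamma.
\]
Indeed, the first bound on $c_k$ takes care of all large $k$, and the second
of the finitely many others. The same $t$ works for all nearby
$(\vec u,\vec p)$.

Since $\sum_j\log|1-\gamma\xi_j|=-\Re\sum_k\gamma^k\pi_k/k$, the modulus of
the integrand is at most
\[
M^n\exp\sum_{k\ge1}\frac{t^k}k\big(t|\pi_k|^2+N|\pi_k|\big).
\]
Completing the square gives $t|\pi_k|^2+N|\pi_k|\le|\pi_k|^2+A$ with
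$A=N^2/(4(1-t))$. By \eqref{eq:exp},
\[
|Z_n|\le M^n(1-t)^{-A}\int\prod_{j,l=1}^n\frac1{1-t\xi_j\bar\xi_l}\,d\mu.
\]
By the Cauchy identity \cite[I.(4.3)]{Mac}, the last integrand equals
$\sum_Yt^{|Y|}|\mathsf s_Y(\xi)|^2$, where $Y$ runs over partitions with at
most $n$ rows and
$\mathsf s_Y(\xi)=\det(\xi_j^{Y(l)+n-l})/\prod_{j<l}(\xi_j-\xi_l)$ is the Schur
polynomial. The determinant consists of $n!$ distinct monomials with
coefficients $\pm1$, so $\int|\mathsf s_Y|^2d\mu=1$. The integral is therefore
at most $\sum_Yt^{|Y|}$, summed over all partitions, and we can take
\[
B=(1-t)^{-A}\prod_{k\ge1}(1-t^k)^{-1}.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{thm}\label{thm:main}
Let $\lambda>0$. Suppose that $\epsilon_1,\epsilon_2$ have positive real part
and are both real or complex conjugate. Then the series \eqref{eq:Z} converges
locally uniformly to an analytic function of $(\mathfrak q,\vec a,\vec w)$ on
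the domain
\begin{gather}
\vec w\in\C^s,\qquad
\max_\alpha\Re a_\alpha-\min_\alpha\Re a_\alpha<\epsilon_1+\epsilon_2,
\label{eq:dom1}\\
|\mathfrak q|<\lambda^{s-2r}\exp\bigg(\lambda r\,\frac{\epsilon_1+\epsilon_2}2
+\lambda\sum_{m=1}^s\min\{-\Re w_m,\Re a_1,\dots,\Re a_r\}\bigg).
\label{eq:dom2}
\end{gather}
\end{thm}

\begin{proof}
The number $(1-q_1^k)(1-q_2^k)$ is either a product of two positive numbers or
equal to $|1-q_1^k|^2$, so \eqref{eq:pos} holds. Under \eqref{eq:subst},
conditions \eqref{eq:dom1} and \eqref{eq:dom2} become
\[
|q|\max_\alpha|u_\alpha|<\min_\alpha|u_\alpha|,\qquad
|\mathfrak z|\prod_{m=1}^s\max\{|p_m|,|u_1|,\dots,|u_r|\}<1.
\]
Given a point of the domain, take $\rho$ slightly larger than
$\max_\alpha|u_\alpha|$. Then \eqref{eq:rho} holds, $\rho\ne|p_m|$ for all $m$,
and $|\mathfrak z|M<1$. On a neighbourhood of the point, the terms
$\mathfrak z^nZ_n$ are holomorphic by Theorem~\ref{thm:int} and are dominated by
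a convergent geometric series by Theorem~\ref{thm:est}. The sum is thus a
uniform limit of holomorphic functions there.
\end{proof}

\begin{rmk}
The main theorem of \cite{FML} is the same statement with the smaller bound
$\min_i\Re\epsilon_i$ in place of $\epsilon_1+\epsilon_2$ in \eqref{eq:dom1}.
\end{rmk}

\section{Generalization}\label{sec:gen}

The reality assumption on $\epsilon_1,\epsilon_2$ was needed only to check
\eqref{eq:pos}. Theorem~\ref{thm:main} therefore holds whenever
$\Re\epsilon_i>0$ and \eqref{eq:pos} is satisfied, with
$\Re(\epsilon_1+\epsilon_2)$ in place of $\epsilon_1+\epsilon_2$ in
\eqref{eq:dom1} and \eqref{eq:dom2}. Since
$|\arg(1-q_i^k)|\le\arcsin|q_i|<\pi/2$, this is the case if just one of
$q_1,q_2$ is real, and also if $|q_1|^2+|q_2|^2<1$.

\section{Open Problems}\label{sec:open}

As $\lambda\to0$, the number $t$ in the proof of Theorem~\ref{thm:est} must
approach $1$, and the constant $B$ diverges. Like the argument of \cite{FML},
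ours therefore does not reach the four-dimensional theory. We also do not know
whether condition \eqref{eq:pos} can be dropped. Theorem~\ref{thm:int} does not
require it, but our estimate does.

\appendix

\section{Evaluation by Shrinking the Contours}\label{sec:app}

We prove Theorem~\ref{thm:int} in three steps. We first move all contours
across a single pole. We then find the poles and residues of the functions that
arise in this way. Finally we let the radius tend to zero.

\subsection{Crossing One Pole}

\begin{lem}\label{lem:cross}
Let $\sigma\max_i|q_i|<\sigma'<\sigma$. Suppose that $\psi$ is holomorphic on
the annulus $\sigma'\le|z|\le\sigma$, except for at most a simple pole at an
interior point $v$. Put $\psi'(z)=\psi(z)\zeta(v/z)\zeta(z/v)$. Then, for
$n\ge1$,
\[
I_n(\psi;\sigma)=I_n(\psi;\sigma')
+\kappa\Res_{z=v}\frac{\psi(z)}z\cdot I_{n-1}(\psi';\sigma').
\]
\end{lem}

\begin{proof}
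If $z_j$ and $z_l$ lie in the annulus, then $|q_iz_j/z_l|<1$, so
$\zeta(z_j/z_l)$ is holomorphic. In every variable we may therefore replace
$C_\sigma$ by the sum of $C_{\sigma'}$ and a small circle around $v$. Expand
the result into $2^n$ terms. A term with two or more small circles vanishes:
once the residue at $z_j=v$ is taken, the zero of $\zeta(z_l/v)$ removes the
pole at $z_l=v$. The $n$ terms with one small circle are equal by symmetry, and
together they give the second summand.
\end{proof}

\subsection{Adding One Box}

Let $f\mapsto f^*$ be the linear map that inverts all monomials. Put
\[
K=(1-q_1)(1-q_2),\qquad W=\sum_{\alpha=1}^ru_\alpha,\qquad V=\sum_{v\in\vY}v.
\]
Note that $qK^*=K$, $\zeta(z)=\EE[-Kz]$ and $\kappa=\EE[1-K]$.

\begin{lem}\label{lem:char}
We have $T_{\vY}=WV^*+qVW^*-KVV^*$.
\end{lem}

\begin{proof}
For diagrams $X,Y$ put $V_X=\sum_{(x,y)\in X}q_1^{x-1}q_2^{y-1}$ and
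\[
G_{XY}=V_Y^*+qV_X-KV_XV_Y^*,\qquad
H_{XY}=\sum_{b\in X}q_1^{-l_Y(b)}q_2^{a_X(b)+1}.
\]
By \eqref{eq:T} it suffices to show that $G_{XY}=H_{XY}+qH_{YX}^*$. Summing
geometric series along the rows of $X$ and the columns of $Y$, we get
\[
-KV_XV_Y^*=\sum_{x,y\ge1}q_1^xq_2^{1-y}
\big(q_2^{X(x)}-1\big)\big(q_1^{-Y^T(y)}-1\big).
\]
The terms of positive degree in $q_2$ add up to
\[
\sum_{(x,y)\in X}q_2^{X(x)-y+1}\big(q_1^{x-Y^T(y)}-q_1^x\big)=H_{XY}-qV_X.
\]
So the part of $G_{XY}$ of positive degree in $q_2$ is $H_{XY}$. Now
$G_{XY}=qG_{YX}^*$, and $f\mapsto qf^*$ exchanges positive and nonpositive
degrees. Hence the remaining part is $qH_{YX}^*$.
\end{proof}

The integral $I_n(\phi;\rho)$ is holomorphic on the open set described in
Theorem~\ref{thm:int}, so it is enough to prove $Z_n=I_n(\phi;\rho)$ on a dense
subset. From now on we assume that
$\log|q_1|,\log|q_2|,\log|u_1|,\dots,\log|u_r|$ are linearly independent over
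$\mathbb Q$. Then distinct monomials have distinct moduli, and all $Z_{\vY}$
are finite. The boxes $u_\alpha q_1^{x-1}q_2^{y-1}$, $x,y\ge1$, are now points
inside $C_\rho$ that accumulate only at $0$.

A box is \emph{addable} to, or \emph{removable} from, $\vY$ if adding or
removing it gives again a tuple of Young diagrams. Define
\[
\phi_{\vY}(z)=\phi(z)\prod_{v\in\vY}\zeta(v/z)\zeta(z/v).
\]
Since $\zeta(0)=\zeta(\infty)=1$ and $r\ge1$, we have $\phi_{\vY}(0)=0$.

\begin{lem}\label{lem:box}
Let $\sigma\le\rho$, and suppose that all boxes of $\vY$ lie outside
$C_\sigma$. Then every pole of $\phi_{\vY}$ in the disk $|z|\le\sigma$ is
simple and is an addable box. For each addable box $v$,
\[
Z_{\vY}\cdot\kappa\Res_{z=v}\frac{\phi_{\vY}(z)}z=Z_{\vY\cup\{v\}}.
\]
\end{lem}

\begin{proof}
Let $S=W-KV$. The coefficient of $u_\alpha q_1^{x-1}q_2^{y-1}$ in $S$ is
\[
\delta_{x1}\delta_{y1}-\mathbf 1(x,y)+\mathbf 1(x-1,y)+\mathbf 1(x,y-1)
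-\mathbf 1(x-1,y-1),
\]
where $\mathbf 1$ is the indicator function of $Y_\alpha$. This is $1$ if
$(x,y)$ is addable, $-1$ if $(x-1,y-1)$ is removable, and $0$ otherwise. Thus
\begin{equation}\label{eq:S}
S=\sum_{v\text{ addable}}v\;-\sum_{v\text{ removable}}qv.
\end{equation}
Since $qS^*=qW^*-KV^*$, the definition of $\phi_{\vY}$ can be written as
\[
\phi_{\vY}(z)=P(z)\,\EE[S/z]\,\EE[qzS^*].
\]
The last factor is $\prod_\alpha(1-qz/u_\alpha)^{-1}\prod_{v\in\vY}\zeta(z/v)$.
Its poles are among the points $u_\alpha/q$ and $v/q_i$ with $v\in\vY$, all of
which lie outside $C_\sigma$. By \eqref{eq:S}, the poles of $\EE[S/z]$ are
simple and are the addable boxes. This proves the first claim.

Now fix an addable box $v$ and set $D(z)=(S-v)/z+qzS^*+1-K$. Then
\[
\kappa\,(1-v/z)\,\phi_{\vY}(z)=P(z)\,\EE[D(z)].
\]
By \eqref{eq:S}, neither $v$ occurs in $S-v$ nor $qv$ in $S$. Hence no monomial
of $D(z)$ becomes $1$ at $z=v$, and we may substitute $z=v$ factor by factor.
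The left side becomes $\kappa\Res_{z=v}\phi_{\vY}(z)/z$. The right side becomes
$Z_{\vY\cup\{v\}}/Z_{\vY}$ as a rational function, because Lemma~\ref{lem:char}
gives
\[
D(v)=S/v+qvS^*-K=T_{\vY\cup\{v\}}-T_{\vY}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:int}}

Fix $n$. For a radius $\sigma\in(0,\rho]$ that is not the modulus of a box,
consider the finite sum
\[
F(\sigma)=\sum_{\vY}Z_{\vY}\,I_{n-|\vY|}(\phi_{\vY};\sigma)
\]
over all tuples $\vY$ with $|\vY|\le n$ whose boxes lie outside $C_\sigma$. For
$\sigma=\rho$ only the empty tuple occurs, so $F(\rho)=I_n(\phi;\rho)$.

We claim that $F$ is constant. It suffices to compare two radii with
$\sigma\max_i|q_i|<\sigma'<\sigma$ such that at most one box lies between the
two circles. If there is none, the two sums agree term by term, by
Lemmas~\ref{lem:cross} and~\ref{lem:box}. Suppose there is one box $v$. By the
same lemmas, the term of $\vY$ in $F(\sigma)$ equals the term of $\vY$ in
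$F(\sigma')$, plus the term of $\vY\cup\{v\}$ in $F(\sigma')$ if $v$ is addable
and $|\vY|<n$. Every term of $F(\sigma')$ arises exactly once in this way.
Indeed, a tuple that occurs in $F(\sigma')$ but not in $F(\sigma)$ has $v$ as
its box of smallest modulus. It contains neither $q_1v$ nor $q_2v$, so $v$ is
removable. This proves the claim.

Finally let $\sigma\to0$. For small $\sigma$, all tuples with $|\vY|\le n$
occur in $F(\sigma)$. The terms with $|\vY|<n$ tend to zero, because
$\phi_{\vY}(0)=0$ and the factors $\zeta(z_j/z_l)$ are bounded on the contours
independently of $\sigma$. The terms with $|\vY|=n$ add up to $Z_n$. Hence
$I_n(\phi;\rho)=Z_n$. \qed

\end{document}
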